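# Modified scattering without weights for the two-dimensional Klein–Gordon–Zakharov system with large ion data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence, uniform Sobolev bounds and modified scattering for the Klein–Gordon–Zakharov system in $\mathbb R^{1+2}$. The data carry no spatial weights, and the ion data may be arbitrarily large. The phase correction is an explicit function of time alone, which gives a necessary and sufficient condition for linear scattering. We also show that small-data scattering fails in the energy space.

## 1. Results

Let $\Box=\partial_t^2-\Delta$. We study $n:\mathbb R^{1+2}\to\mathbb R$ and $E:\mathbb R^{1+2}\to\mathbb R^2$ solving
$$\Box n=\Delta|E|^2,\qquad(\Box+1)E=-nE,\qquad(n,n_t,E,E_t)|_{t=0}=(n_0,n_1,E_0,E_1).\tag{1.1}$$
Write $D=-i\nabla$, $\partial=(\partial_t,\nabla)$, $u=E_t-i\langle D\rangle E$ and $M=\int n_1$.

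**Known results.** Small global solutions were constructed by Dong [5] and Duan–Ma [8] for compactly supported data, and by Dong–Ma [7] and Cheng [3] in weighted spaces. The strongest result is due to Dong, Guo and Li [6]. For an integer $k\ge17$, they assume smallness of
$$\sum_{|\alpha|\le k}\|\langle x\rangle^{|\alpha|+3}\nabla^\alpha n_0\|_2+\sum_{|\alpha|<k}\|\langle x\rangle^{|\alpha|+3}\nabla^\alpha n_1\|_2+\|\langle x\rangle^{15}(E_0,E_1)\|_{H^{k+1}\times H^k}.$$
They prove global existence, uniform Sobolev bounds, sharp pointwise decay and linear scattering of $n$. They also show that $E$ scatters linearly if $M=0$ and has modified scattering if $M\neq0$.

Large ion data were treated in three dimensions by Cai–Dong–Li–Zhao [2]. In two dimensions, scattering without weights is known for nonresonant quadratic systems whose fields are all massive [14].

**Theorem 1.** Let $k\ge7$ be an integer and let $A\ge1$. There is $\epsilon_0(k,A)>0$ with the following property. Suppose
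$$\|n_0\|_{H^k\cap W^{6,1}}+\|n_1\|_{H^{k-1}\cap W^{5,1}}+\|(E_0,E_1)\|_{H^{k+1}\times H^k}\le A,\qquad\epsilon:=\|(E_0,E_1)\|_{H^1\times L^2}\le\epsilon_0 .$$
Then (1.1) has a unique global solution, continuous in $H^k\times H^{k-1}\times H^{k+1}\times H^k$, and the following hold.

(i) For all $t\geq0$, $\|u(t)\|_{H^k}+\|\partial n(t)\|_{H^{k-1}}\le C(k,A)$ and $\|u(t)\|_2\approx_A\epsilon$. Also $u,n\in L^p_tW^{1,\infty}_x$ for every $p>2$.

(ii) There is a free wave $n_+$ such that $n-n_+$ and $|D|^{-1}\partial_t(n-n_+)$ tend to $0$ in $H^{k'}$ as $t\to\infty$, for every $k'<k$.

(iii) There is $u_+\in H^k$ with $\|u_+\|_2\approx_A\epsilon$ such that, for every $k'<k$,
$$\|u(t)-e^{-i\Theta(t)}e^{-it\langle D\rangle}u_+\|_{H^{k'}}\to0,\qquad\Theta(t)=\frac1{4\pi}\int\log\Big(1+\frac t{\langle y\rangle}\Big)n_1(y)\,dy .$$

Consequently, a nonzero $E$ scatters linearly **if and only if $\Theta(t)$ converges**. Note that $t\Theta'(t)\to M/4\pi$ and
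$$4\pi\Theta(t)-M\log t=\int\log(t^{-1}+\langle y\rangle^{-1})\,n_1\,dy .$$
Dominated and monotone convergence give three conclusions.

- If $M\ne0$, the scattering is not linear.
- If $n_1\log\langle x\rangle\in L^1$, one may replace $\Theta$ by $\frac M{4\pi}\log t$, and the dichotomy of [6] holds.
- If $M=0$, $n_1\ge0$ outside a ball, and $n_1\log\langle x\rangle\notin L^1$, then $\Theta\to-\infty$. So in general $M=0$ does not imply linear scattering.

Theorem 1 covers the data class of [6]. It removes every weight, removes the smallness of $(n_0,n_1)$, and needs ten fewer derivatives. We do not claim the pointwise rates of [6]. Without localization they fail even for the free Klein–Gordon equation, and the space-time bounds in (i) replace them.

Scattering in the energy space is posed as an open problem in [6]. For (1.1) the answer is negative.

**Theorem 2.** Let $0\le\sigma<1/2$. There are smooth travelling waves $(n,E)(x_1-vt,x_2)$ solving (1.1), with $E\ne0$, for which $\|u\|_{H^\sigma}+\|n\|_{H^\sigma}+\||D|^{-1}n_t\|_{H^\sigma}$ is arbitrarily small.

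**Method.** We use no vector fields. A normal form, in the sense of Shatah [15], writes $n$ as the sum of a Coulomb-type potential, an integrable superposition of plane waves, and a quadratic term. The plane waves are smooth perturbations in Kato's sense [11], by Alinhac's ghost weights [1]. The Coulomb potential is removed by a pseudodifferential gauge, in the spirit of Dollard [4] and Rodnianski–Tao [13]. In the energy estimates we treat $n$ as part of the mass, as in [6].

## 2. Tools

Space-time norms are taken over $[0,T]\times\mathbb R^2$, and convolutions are in $x$. Constants may depend on $k$ but never on $T$. Dependence on $A$ is displayed. Set
$$s=\tfrac{11}2,\qquad d=\tfrac72,\qquad q=2+\tfrac1{5k-3},\qquad\tfrac1q+\tfrac1r=\tfrac12,\qquad\mathcal S=L^\infty L^2\cap L^qL^r\subset L^3L^6 .$$

### 2.1. Unit frequency cubes

Fix a real even $\chi\in C_c^\infty((-1,1)^2)$ with $\sum_{j\in\mathbb Z^2}\chi(\cdot-j)=1$. Fix $\tilde\chi\in C_c^\infty((-2,2)^2)$ equal to $1$ on $\operatorname{supp}\chi$, and put $\tilde\chi_j=\tilde\chi(\cdot-j)$. Define
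$$f_j=\chi(D-j)f,\qquad f_j^*=\langle\cdot\rangle^{-3}*(|f_j|+|f_{-j}|),$$
$$[f]_\sigma=\Big(\sum_j\langle j\rangle^{2\sigma}(f_j^*)^2\Big)^{1/2},\qquad\{f\}=\sum_j\langle j\rangle f_j^* .$$
All of these are functions of $(t,x)$. We have $|f_j|\lesssim f_j^*$ and $(|D|f)_j^*\lesssim\langle j\rangle f_j^*$. For integers $m\geq0$,
$$\|[f]_\sigma\|_{L^2_x\cap L^\infty_x}\lesssim\|f\|_{H^\sigma},\qquad[f]_m^2\lesssim\langle\cdot\rangle^{-3}*\sum_{|\alpha|\le m}|\nabla^\alpha f|^2.\tag{2.1}$$
The second bound is Bessel's inequality applied to $f_j(x)=\int e^{ij\cdot y}\check\chi(y)f(x-y)\,dy$.

Call $F\ge0$ *temperate* if $F(x+y)\lesssim\langle y\rangle^6F(x)$. Both $f_j^*$ and $f_j^*g_{j'}^*$ are temperate. We use the following rule freely. Let $f,g$ have frequency supports of bounded diameter and temperate majorants $F,G$. If a linear or bilinear symbol is $O(\mu)$, with all derivatives, on a unit neighbourhood of these supports, then its output is $O(\mu F)$ or $O(\mu FG)$ respectively. Indeed, the localized symbol has a rapidly decreasing kernel.

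In particular, $(fg)_j$ is majorized by the temperate function $(f\diamond g)_j=\sum_{|j_1+j_2-j|\le5}f^*_{j_1}g^*_{j_2}$. For $\sigma\geq0$, Young's inequality gives
$$\|\langle j\rangle^\sigma(f\diamond g)_j\|_{\ell^2}\lesssim[f]_\sigma\{g\}+\{f\}[g]_\sigma,\qquad\sum_j\langle j\rangle(f\diamond g)_j\lesssim\{f\}\{g\}.\tag{2.2}$$

For a lattice norm $X$ invariant under spatial translations, put $\|f\|_{X,\sigma}=\sup_j\langle j\rangle^\sigma\|f_j\|_X$. Since $d>3$, we have $\|\{f\}\|_X\lesssim\|f\|_{X,d}$. If $X_1\cdot Y_1\subset X$ and $X_2\cdot Y_2\subset X$, then for $\sigma\ge0$ and $\sigma'>2$,
$$\|fg\|_{X,\sigma}\lesssim\|f\|_{X_1,\sigma}\|g\|_{Y_1,\sigma'}+\|f\|_{X_2,\sigma'}\|g\|_{Y_2,\sigma}.\tag{2.3}$$

### 2.2. Flux norms

For a $1$-Lipschitz function $\tau$ on $\mathbb R^2$, let $\kappa_\tau=\langle t-\tau(x)\rangle^{-3/2}$. Define
$$\|f\|_K^2=\sup_\tau\iint\kappa_\tau|f|^2 .$$
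With suprema over $\|f\|_K\le1$, define also
$$\|F\|_{K'}=\sup\iint|Ff|,\qquad\|W\|_{\mathcal V}=\sup\iint|W||f|^2,$$
$$\|W\|_{\mathcal W}=\|W\|_{L^qL^\infty}+\sup\|Wf\|_{L^{5/3}L^2}.$$
Thus $\mathcal V\cdot K\subset K'$, $K'\cdot K\subset L^1_{t,x}$ and $\|\kappa_\tau\|_{\mathcal V}\le1$.

We identify $\theta\in\mathbb S^1$ with its angle and set
$$\omega_m(t,x)=\int_{\mathbb S^1}\langle t-x\cdot\theta\rangle^{-m}\frac{d\theta}{2\pi}.$$
The set of $\theta$ with $|t-x\cdot\theta|\le R$ has measure $O((R/\langle t\rangle)^{1/2})$ for $R\ge1$. Hence $\omega_1\lesssim\langle t\rangle^{-1/2}$. By Jensen's inequality, $\omega_1^2\le\omega_2\le\omega_{3/2}$ and $\omega_1\lesssim\langle t\rangle^{-1/8}\omega_{3/2}^{1/2}$. Now $\omega_{3/2}$ is an average of weights $\kappa_\tau$, and $\langle t\rangle^{-1/8}\in L^{10}$. Therefore
$$\|\omega_2\|_{\mathcal V}+\|\omega_1\|_{\mathcal W}\lesssim1,\quad\text{uniformly under space-time translations.}\tag{2.4}$$

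Fix a Schwartz function $\varrho\ge0$ with integral $1$ and Fourier support in the unit ball. The ghost weight associated with $\tau$ is
$$a=1+\varrho*\int_{t-\tau(\cdot)}^\infty\langle z\rangle^{-3/2}dz .$$
Its spatial Fourier support lies in the unit ball. Moreover $a\approx1$, $\kappa:=-a_t\approx\kappa_\tau$, and $|\nabla a|\le\kappa$. If $(\Box+1+n)\phi=0$, multiplication by $2a\phi_t$ gives
$$\frac d{dt}\int a\big(|\partial\phi|^2+(1+n)|\phi|^2\big)+\int\kappa\big((1+n)|\phi|^2+(|\phi_t|-|\nabla\phi|)^2\big)\le\int a\,n_t|\phi|^2.\tag{2.5}$$

### 2.3. Linear estimates

Call $(p,\tilde p)$ admissible if $p>2$ and $1/p+1/\tilde p=1/2$. Constants may depend on $p$.

**Lemma 1.** Let $U$ have frequency support in $\operatorname{supp}\tilde\chi_j$ and solve $(\partial_t+i\langle D\rangle)U=F^1+F^2$. For admissible $(p,\tilde p)$,
$$\|U\|_{L^pL^{\tilde p}}\lesssim\langle j\rangle\|U(0)\|_2+\langle j\rangle^2\big(\|F^1\|_{K'}+\|F^2\|_{L^{3/2}L^{6/5}}\big).$$
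If the right side is finite for $T=\infty$, then $e^{it\langle D\rangle}U(t)$ converges in $L^2$.

*Proof.* The Strichartz estimate [12] is $\|e^{-it\langle D\rangle}f\|_{L^pL^{\tilde p}}\lesssim\|f\|_{H^{2/p}}$. By (2.5) with $n=0$, also $\|e^{-it\langle D\rangle}f\|_K\lesssim\|f\|_{H^1}$. By duality, the $L^2$ increment of $e^{it\langle D\rangle}U$ over a time interval $I$ is at most
$$C\langle j\rangle\big(\|1_IF^1\|_{K'}+\|1_IF^2\|_{L^{3/2}L^{6/5}}\big).$$

Both norms satisfy $\sum_i\|1_{I_i}F\|^2\le\|F\|^2$ for disjoint intervals. For $K'$ this is dual to $\|\sum_i1_{I_i}f^i\|_K^2\le\sum_i\|f^i\|_K^2$. So $e^{it\langle D\rangle}U$ has bounded $2$-variation, and in particular has a limit.

The embedding $V^2\subset U^p$, $2<p<\infty$ [9, §2], transfers a free $L^p_t$ estimate to functions with continuous profiles of bounded $2$-variation. This gives the bound. The case $p=\infty$ is immediate. ∎

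For a family $c=(c_\theta)_{\theta\in\mathbb S^1}$ of functions, define
$$\widehat{\Pi c}(\rho\theta)=\widehat{c_\theta}(\rho\theta),\qquad\rho>0 .$$
In norms of families, $|c_j|$ means $\sup_\theta|(c_\theta)_j|$. Estimate (2.3) remains valid.

**Lemma 2.** (a) If $X=L^{p_1}L^{p_2}$ with $1<p_2<\infty$, then $\|\Pi c\|_{X,\sigma}\lesssim\|c\|_{X,\sigma}+\|\partial_\theta c\|_{X,\sigma-1}$.

(b) If $(\partial_t+i|D|)Z=\Pi c$ and $Z(0)=\Pi c^0$, then
$$\|Z\|_{\mathcal V,\sigma}+\|Z\|_{\mathcal W,\sigma-1}+\|Z\|_{L^\infty L^2,\sigma}+\|\Pi c\|_{L^1L^2,\sigma}\lesssim\|c^0\|_{L^1_x,\sigma}+\|c\|_{L^1_{t,x},\sigma}.$$
Here $\mathcal W$ may be replaced by $L^pL^\infty$ for any $p>2$.

*Proof.* The directions of $\operatorname{supp}\tilde\chi_j$ lie in an arc $I_j=[\theta_0,\theta_1]$ of length $O(\langle j\rangle^{-1})$. Let $H_\theta$ be the Fourier projection onto the sector $[\theta,\theta_1]$. These projections are uniformly bounded on $L^{p_2}$, since half-plane projections are. Part (a) follows from
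$$(\Pi c)_j=(c_{\theta_0})_j+\int_{I_j}H_\theta(\partial_\theta c_\theta)_j\,d\theta .$$

For (b), polar coordinates give
$$(e^{-it|D|}\Pi c^0)_j(x)=\int_{I_j}\!\int h_{j,\theta}\big(t-(x-y)\cdot\theta\big)(c^0_\theta)_j(y)\,dy\,d\theta,$$
where $h_{j,\theta}(z)=(2\pi)^{-2}\int_0^\infty e^{-i\rho z}\tilde\chi_j(\rho\theta)\rho\,d\rho$. Two integrations by parts give $|h_{j,\theta}(z)|\lesssim\langle j\rangle\langle z\rangle^{-2}$.

So the wave is bounded by the convolution of $|c_j^0|$ with $C\langle j\rangle\int_{I_j}\langle t-x\cdot\theta\rangle^{-2}d\theta$. This kernel and its translates have $\mathcal V$ norm $O(1)$. The kernel is also $O(\langle j\rangle\omega_1)$, so (2.4) applies. Finally, the Fourier transform of $(\Pi c^0)_j$ is bounded by $\|c_j^0\|_{L^1}$ and supported in a cube of fixed size, which gives the $L^2$ bound. Duhamel's formula and Minkowski's inequality finish the proof. ∎

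## 3. The bootstrap

Let $\chi_0\in C_c^\infty((-1,1))$ equal $1$ near $0$, and put $h=\chi_0(|D|)n_1$. The long-range part of $n$ is the free wave
$$V=e^{-|D|}\frac{\sin t|D|}{|D|}h=V^0*h,\qquad V^0=\frac1{2\pi}\int\frac{t-x\cdot\theta}{\langle t-x\cdot\theta\rangle^2}\frac{d\theta}{2\pi}.$$
The formula for $V^0$ follows from polar coordinates. The function $V$ has frequency support in the unit ball, and $\|\partial V(t)\|_2\lesssim A$. The temperate functions $\Omega_m=\omega_m*\langle\cdot\rangle^{-3}*|n_1|$ satisfy
$$\{V\}\lesssim\Omega_1\lesssim A\langle t\rangle^{-1/2},\qquad\{\partial V\}\lesssim\Omega_2,\qquad\Omega_1^2\lesssim A\Omega_2,\qquad\|\Omega_1\|_{\mathcal W}+\|\Omega_2\|_{\mathcal V}\lesssim A.\tag{3.1}$$

Put $N=n-V+i|D|^{-1}\partial_t(n-V)$. Then (1.1) becomes
$$(\partial_t+i\langle D\rangle)u=-(V+\operatorname{Re}N)E,\qquad(\partial_t+i|D|)N=-i|D||E|^2,\tag{3.2}$$
with $E=-\langle D\rangle^{-1}\operatorname{Im}u$. The right sides are locally Lipschitz on $H^k\times H^k$. So there is a unique local solution, which continues while this norm stays bounded.

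Let $N^0=e^{-it|D|}N(0)$. Then $\ell=V+\operatorname{Re}N^0$ is the free wave with data $(n_0,n_1)$. We have
$$N(0)=\Pi\big(n_0+i\,m(\theta\cdot D)\langle D\rangle^{-1}n_1\big),\qquad m(\rho)=\langle\rho\rangle\frac{1-e^{-\rho}\chi_0(\rho)}\rho,$$
and $m$ is bounded on $\mathbb R$ with all its derivatives. Lemma 2 gives
$$\|N^0\|_{\mathcal V,6}+\|N^0\|_{\mathcal W,5}+\|N^0\|_{L^\infty L^2,6}\lesssim A.\tag{3.3}$$

**Lemma 3.** For each $\delta>0$ there is $T_0=T_0(A,\delta)\geq1$ such that
$$\|1_{t\ge T_0}\{\ell\}\|_{L^\infty_{t,x}}+\Big\|1_{t\ge T_0}\sum_j(\partial\ell)_j^*\Big\|_{\mathcal V}\le\delta .$$

*Proof.* By (3.1) and (3.3), the index $j$ contributes $O(A\langle j\rangle^{-5})$. It therefore suffices to treat a fixed $j$.

A free wave $W$ with Schwartz data satisfies $|\partial^\alpha W|\le C\langle t\rangle^{-1/2}\langle t-|x|\rangle^{-1/2-|\alpha|}$. For compactly supported data see [10, §6.2]; a partition of unity gives the Schwartz case. Take $W$ with data $(0,\mathcal F^{-1}\tilde\chi_j)$. Then $\ell_j=W_t*(n_0)_j+W*(n_1)_j$. Using $\tau(x)=|x-y|$, we see that the index $j$ contributes at most $C_jAT_0^{-1/2}$. ∎

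We will fix $\delta$ small, depending only on $k$. This determines $T_0=T_0(A)$. Define
$$X(T)=\|u\|_{L^\infty H^k}+\|\partial n\|_{L^\infty H^{k-1}}+\|[u]_{k-1}\|_K,$$
$$Y_1(T)=\|u\|_{L^\infty L^2,s}+\|u\|_{K,s},\qquad Y(T)=Y_1(T)+\|u\|_{\mathcal S,d}.$$
These are finite and continuous in $T$, because $\|1_If\|_K\le|I|^{1/2}\|f\|_{L^\infty L^2}$. Below, $o(1)$ denotes a quantity tending to $0$ with $\epsilon$, uniformly for fixed $A$.

Consider first $[0,T_0]$. As long as $\|n-\ell\|_\infty+\|E\|_\infty\le1$, the tame product estimate and Gronwall's inequality applied to (3.2) give
$$\|(u,N)(t)\|_{H^k}\lesssim_A1,\qquad\|u(t)\|_2\approx_A\epsilon,\qquad\|(N-N^0)(t)\|_2\lesssim_A\epsilon.\tag{3.4}$$
Interpolation then gives $\|n-\ell\|_\infty+\|E\|_\infty=o(1)$. So for small $\epsilon$ the solution exists on $[0,T_0]$ and satisfies (3.4) there. Moreover $X(T_0)\lesssim_A1$ and $Y(T_0)=o(1)$.

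**Proposition 4.** There are $B=B(A)\geq X(T_0)$ and $\eta=\eta(A)\in(0,1)$ such that the following holds for small $\epsilon$. If $T\ge T_0$ and
$$X(T)\le2B,\qquad Y(T)\le\eta,\tag{3.5}$$
then $X(T)\le B$, $Y(T)=o(1)$, and $\|u(t)\|_2\approx_A\epsilon$ on $[0,T]$.

Sections 4–6 prove this. We assume (3.5) and choose the constants in the order $\delta,T_0,B,\eta,\epsilon_0$. Integrated energy identities are justified by mollifying the data and using continuous dependence.

## 4. The structure of the density

**Lemma 5.** We have $N=\tilde N-Q$ and $\tilde N=N^0+Z$, where
$$\|Z\|_{\mathcal V,s}+\|Z\|_{\mathcal W,d}+\|Z\|_{L^\infty L^2,s}+\|(\partial_t+i|D|)Z\|_{L^1L^2}\lesssim_A\eta^2,\tag{4.1}$$
$$\|Q\|_{\mathcal S,d}+\|Q\|_{L^{q/2}L^{r/2},d}+\|Q\|_{L^{3/2}L^3,d}\lesssim_A\eta^2.\tag{4.2}$$
Put $F^1=-(\operatorname{Re}\tilde N)E$, $F^2=(\operatorname{Re}Q)E$ and $F=F^1+F^2$. Then $(\Box+1+V)E=F$ and
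$$\|F^1\|_{K',s}+\|F^2\|_{L^{3/2}L^{6/5},s}\lesssim_AY_1.\tag{4.3}$$

*Proof.* **The normal form.** For $\theta\in\mathbb S^1$ let
$$L=\partial_t+\theta\cdot\nabla,\qquad\underline L=\partial_t-\theta\cdot\nabla,\qquad R=(1-(\theta^\perp\cdot\nabla)^2)^{-1},\qquad G=R\underline LE .$$
Since $\Box+1=L\underline L+R^{-1}$, we have
$$L\underline LE=-nE-R^{-1}E,\qquad LG=-R(nE)-E .$$
Also $\Pi L=(\partial_t+i|D|)\Pi$. Furthermore $\Pi(fRg)=\Pi(gRf)$, because two frequencies whose sum is parallel to $\theta$ have opposite $\theta^\perp$ components. Define
$$b_\theta=\tfrac12\big(\underline LE\cdot G+|E|^2-V|G|^2\big),\qquad Q=\Pi b .$$
The identities above give
$$\tfrac12\Pi L\big(\underline LE\cdot G+|E|^2\big)=\Pi\big(-nE\cdot G-E\cdot\underline LE+E\cdot LE\big)=-\Pi(nE\cdot G)+i|D||E|^2,$$
$$-\tfrac12L(V|G|^2)=-\tfrac12(LV)|G|^2+VG\cdot R(nE)+VE\cdot G .$$
Set $\tilde N=N+Q$ and $Z=\tilde N-N^0$. Then $F=-(n-V)E$. By (3.2), $Z(0)=\Pi b(0)$ and $(\partial_t+i|D|)Z=\Pi c$, where
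$$c_\theta=F\cdot G-VG\cdot RF+VG\cdot R(VE)-\tfrac12(LV)|G|^2.\tag{4.4}$$
Both the quadratic source and the long-range cubic term $VE\cdot G$ have cancelled.

**Estimates.** The symbols of $R$ and $\partial_\theta R$ are $O(1)$ and $O(\langle\xi\rangle)$ respectively, with all $\xi$-derivatives. So for $f\in\{E,\underline LE,G\}$ and each lattice norm $X$ in use,
$$\|f\|_{X,\sigma}+\|\partial_\theta f\|_{X,\sigma-1}\lesssim\|u\|_{X,\sigma}.$$
Multiplication by $V$ is bounded in these norms, with constant $O(A)$. By Bernstein's inequality, $\|u\|_{L^\infty_{t,x},s}\lesssim\eta$.

Since $d-1>2$, Lemma 2(a), (2.3) and Hölder's inequality give (4.2). Placing the high-frequency factor in $L^\infty L^2$, they also give
$$\|Q\|_{L^3L^{3/2},s}+\|Q\|_{L^\infty L^2,s}+\|b(0)\|_{L^1_x,s}\lesssim_A\eta Y_1 .$$
Another application of (2.3) yields
$$\|F^1\|_{K',s}\lesssim\|\tilde N\|_{\mathcal V,s}Y_1,\qquad\|F^2\|_{L^{3/2}L^{6/5},s}\lesssim_A\eta^2Y_1,\qquad\|F^2\|_{L^1L^2,d}\lesssim_A\eta^3 .$$

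In the first two terms of (4.4), pair $F^1\in K'$ with $G\in K$. For $F^2$ use
$$\|F^2\cdot G\|_{L^1_{t,x},s}\lesssim\|F^2\|_{L^{3/2}L^{6/5},s}\|G\|_{L^3L^6,d}+\|F^2\|_{L^1L^2,d}\|G\|_{L^\infty L^2,s},$$
and the same bound for $VG\cdot RF^2$. The last two terms of (4.4) are $O_A(\|u\|_{K,s}^2)$, since $\Omega_1^2,\Omega_2\in\mathcal V$. Lemma 2(b) and (3.3) now give
$$\|Z\|_{\mathcal V,s}\lesssim\|b(0)\|_{L^1_x,s}+\|c\|_{L^1_{t,x},s}\lesssim_A\eta^2\big(1+\|Z\|_{\mathcal V,s}\big).$$

The left side is finite, because $\|Z\|_{L^\infty L^2,s}<\infty$ and $L^\infty_{t,x}\subset\mathcal V$ on a bounded time interval. For small $\eta$ we absorb it. Then (4.3) follows, and Lemma 2(b) gives (4.1). ∎

## 5. Removing the long-range potential

Let $P(\xi,\theta)=(\langle\xi\rangle-\xi\cdot\theta)^{-1}$. Define
$$\psi^0(t,x,\xi)=\frac1{4\pi}\int\log\langle t-x\cdot\theta\rangle\,P(\xi,\theta)\frac{d\theta}{2\pi},$$
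$$\psi(t,x,\xi)=\int\Big(\psi^0(t,x-y,\xi)-\frac{\log\langle y\rangle}{4\pi}\Big)h(y)\,dy .$$
The phase $\psi$ may be unbounded, but its $\xi$-derivatives are bounded.

**Lemma 6.** We have $4\pi\psi^0=\log\langle t+|x|\rangle+O_\xi(1)$, so $\psi$ is well defined. It satisfies $\Box\psi=0$ and $2(\langle\xi\rangle\psi_t+\xi\cdot\nabla\psi)=V$. For every $\alpha$,
$$|\partial_\xi^\alpha\nabla_\xi\psi|\lesssim A,\qquad|\partial_\xi^\alpha\partial\psi|\lesssim\min(A,\langle\xi\rangle\Omega_1),\qquad|\partial_\xi^\alpha(\psi_t^2-|\nabla\psi|^2)|\lesssim\Omega_1^2 .$$

*Proof.* Let $z=(\xi_1+i\xi_2)/(1+\langle\xi\rangle)$. Then $P=(1-|z|^2)/|e^{i\theta}-z|^2$ is the Poisson kernel of the disc. We have $1-|z|\approx\langle\xi\rangle^{-1}$ and $|\partial_\xi^\alpha z|\lesssim\langle\xi\rangle^{-|\alpha|}$. Hence $P$ has mean $1$, and $|\partial_\xi^\alpha P|\lesssim P\lesssim\langle\xi\rangle$.

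The function $1+(t-x\cdot\theta)^2$ is a positive trigonometric polynomial of degree at most two. By the Fejér–Riesz theorem,
$$\langle t-x\cdot\theta\rangle=\mu\,|1-a_1e^{i\theta}|\,|1-a_2e^{i\theta}|,\qquad|a_1|,|a_2|<1,$$
where $\mu,a_1,a_2$ depend on $(t,x)$. Here $\mu$ is the geometric mean of the left side, so $\mu\le\langle t+|x|\rangle\le4\mu$. Poisson's formula gives
$$4\pi\psi^0=\log\mu+\log|1-a_1z|+\log|1-a_2z| .$$
Since $|1-a_iz|\gtrsim\langle\xi\rangle^{-1}$, this proves the first assertion and the first bound.

The two equations and the second bound follow by differentiating under the integral.

Finally, $\psi_t^2-|\nabla\psi|^2$ is a double angular integral whose only $\xi$-dependent factor is $(1-\theta\cdot\theta')P(\xi,\theta)P(\xi,\theta')$. This factor is half the squared distance between the images of $e^{i\theta}$ and $e^{i\theta'}$ under $\zeta\mapsto(\zeta-z)/(1-\bar z\zeta)$. So it is at most $2$. Its $\xi$-derivatives are bounded because $|\partial^\alpha_\xi P|\lesssim P$. This gives the third bound. ∎

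**Lemma 7.** For admissible $(p,\tilde p)$ and $\sigma\ge0$,
$$\|u\|_{L^pL^{\tilde p},\sigma-2}\lesssim_A\|u\|_{L^\infty L^2,\sigma}+\|E\|_{K,\sigma}+\|F^1\|_{K',\sigma}+\|F^2\|_{L^{3/2}L^{6/5},\sigma}.$$

*Proof.* Fix $j$ and let $\phi=E_j$. Define
$$\hat U(t,\xi)=\tilde\chi_j(\xi)\int e^{-iy\cdot\xi+i\psi(t,y,\xi)}\big(\phi_t-i(\langle\xi\rangle+\psi_t)\phi\big)\,dy,$$
$$\mathcal R(t)f(x)=(2\pi)^{-2}\int e^{ix\cdot\xi-i\psi(t,x,\xi)}\tilde\chi_j(\xi)\hat f(\xi)\,d\xi .$$
By Lemma 6 and integration by parts in $\xi$, the operators with amplitudes $\tilde\chi_je^{\pm i\psi}$ have kernels $O_A(\langle x-y\rangle^{-m})$ for every $m$. This is uniform in $t$ and $j$. So they are bounded in all our lattice norms.

The function $e=e^{i(t\langle\xi\rangle-y\cdot\xi+\psi)}$ satisfies $(\Box+1+V)e=-(\psi_t^2-|\nabla\psi|^2)e$. Differentiating $\int(e\phi_t-e_t\phi)\,dy$ gives
$$(\partial_t+i\langle\xi\rangle)\hat U=\tilde\chi_j\int e^{-iy\cdot\xi+i\psi}\big((\Box+1+V)\phi+(\psi_t^2-|\nabla\psi|^2)\phi\big)\,dy .$$
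This holds for compactly supported $\phi$, and extends by density using the kernel bounds.

We have $(\Box+1+V)\phi=F_j+VE_j-(VE)_j$. The commutator is $O(\Omega_2\sum_{|j'-j|\le5}E^*_{j'})$. The term quadratic in $\partial\psi$ produces a function bounded by $C_A\langle\cdot\rangle^{-3}*(\Omega_1^2|E_j|)$. By (3.1), both have $K'$ norm at most $C_A\langle j\rangle^{-\sigma}\|E\|_{K,\sigma}$. Also $\|U(0)\|_2\lesssim_A\|u_j^*(0)\|_2$. Lemma 1 therefore gives the required bound for $U$, and hence for $\mathcal RU$.

It remains to compare $\mathcal RU$ with $u_j$. They agree when $\psi=0$. Their difference has the amplitude $e^{i\psi(t,y,\xi)-i\psi(t,x,\xi)}-1$ acting on $\phi_t-i\langle\xi\rangle\phi$, and the amplitude $-ie^{i\psi(t,y,\xi)-i\psi(t,x,\xi)}\psi_t$ acting on $\phi$. By Lemma 6, both are $O_A(\langle j\rangle\langle t\rangle^{-1/2}\langle x-y\rangle)$ with all $\xi$-derivatives. Thus
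$$|\mathcal RU-u_j|\lesssim_A\langle j\rangle\langle t\rangle^{-1/2}u_j^*.\tag{5.1}$$
Since $\langle t\rangle^{-1/2}\in L^p$, the lemma follows. ∎

Taking $\sigma=s$ and $\sigma=0$, and using Lemma 5, we obtain
$$\|u\|_{L^pL^{\tilde p},d}\lesssim_AY_1,\qquad\|u\|_{L^qL^r,-2}\lesssim_A\|u\|_{L^\infty L^2}+\|E\|_K.\tag{5.2}$$
For the second bound we used $\|F^1\|_{K'}\le\|\tilde N\|_{\mathcal V}\|E\|_K$ and $\|F^2\|_{L^{3/2}L^{6/5}}\le\|Q\|_{L^{3/2}L^3}\|E\|_{L^\infty L^2}$.

## 6. Energy estimates

In this section, time integrals run over $[T_0,t]$ with $t\le T$. Since $n-\ell=\operatorname{Re}(Z-Q)$ and $\partial_t(n-\ell)=|D|\operatorname{Im}(Z-Q)$,
$$\Sigma:=\sum_j(\partial n)_j^*\lesssim\sum_j(\partial\ell)_j^*+\{Z\}+\{Q\}.$$
Put $\delta'=\delta+C_A\eta^2$. Lemmas 3 and 5 give
$$\|1_{t\ge T_0}\{n\}\|_\infty\lesssim\delta',\qquad\iint\Sigma f^2\lesssim\delta'\|1_{t\ge T_0}f\|_K^2+C_A\eta^2\|f\|_{L^rL^q}^2.\tag{6.1}$$
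In particular, $|n|\le1/2$ for $t\ge T_0$.

Let $\gamma=1/(2k)$ and $\beta=q/r=1/(10k-6)<\gamma$. We chose $q$ so that $\frac{3\gamma}5+\frac{1-\gamma}q=\frac12$. For nonnegative functions, Hölder's inequality gives
$$\|H^{1-\beta}f^\beta\|_{L^rL^q}\le\|H\|_{L^\infty L^2}^{1-\beta}\|f\|_{L^qL^r}^\beta,\tag{6.2}$$
$$\|H^{1-\gamma}f^\gamma g\|_{L^2_{t,x}}\le\|H\|_{L^\infty L^2}^{1-\gamma}\|fg\|_{L^{5/3}L^2}^\gamma\|g\|_{L^qL^\infty}^{1-\gamma}.\tag{6.3}$$

### 6.1. Lowest order

Let $X_0=\|u\|_{L^\infty L^2}+\|E\|_K+\big\||E_t|-|\nabla E|\big\|_K$, taken over $[T_0,T]$. By (3.4), the same norms over $[0,T]$ are $O_A(X_0)$.

We have $[E]_0\le[E]_1^{1-\beta}[E]_{-4}^\beta$. So (5.2) and (6.2) give $\|[E]_0\|_{L^rL^q}\lesssim_AX_0$. Decomposing into cubes and using (2.1) and (6.1),
$$\Big|\iint a\,n_t|E|^2\Big|\lesssim\iint\Sigma\,[E]_0^2\lesssim(\delta+C_A\eta^2)X_0^2 .$$
For small $\delta$ and $\eta$, (2.5) gives $X_0\lesssim\|u(T_0)\|_2$. The displayed bound also holds with $a=1$, for which (2.5) is an equality with $\kappa=0$. It follows that
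$$\|u(t)\|_2\approx_A\epsilon,\qquad X_0\lesssim_A\epsilon.\tag{6.4}$$

Thus $\|u_j\|_{L^\infty L^2}+\|E_j\|_K\lesssim_{A,B}\min(\epsilon,\langle j\rangle^{-k})$. Summing in $j$ gives $\|\nabla E\|_K=o(1)$, and then $\|E_t\|_K=o(1)$ by (6.4). Hence
$$\|u_j\|_K\lesssim_B\min\big(\langle j\rangle\,o(1),\langle j\rangle^{1-k}\big).$$
Since $k-1>s$, we get $Y_1=o(1)$. By (5.2), $Y=o(1)$.

### 6.2. Bilinear and trilinear bounds

Write $[f]_*=[f]_{k-1/2}$. By (3.5) and Lemma 5, $\|N\|_{L^\infty H^k}\lesssim_{A,B}1$. So $H=[u]_k+[N]_k$ is $O_{A,B}(1)$ in $L^\infty_t(L^2_x\cap L^\infty_x)$.

**Lemma 8.** With norms in $L^2_{t,x}$,
$$J_1:=\|\{u\}[u]_*\|\lesssim_{A,B}\eta,\qquad J_2:=\|\{u\}[N]_*\|\lesssim_{A,B}\eta,$$
$$J_3:=\|(\{N\}+\{V\})[u]_*\|\lesssim_{A,B}1 .$$
Also $\|[u]_*\|_{L^rL^q}\lesssim_{A,B}1$.

*Proof.* We have $[f]_*\le[f]_k^{1-\mu}\{f\}^\mu$ for $\mu\in\{\beta,\gamma\}$. The function $\{u\}$ is $O(\eta)$ in $K\cap\mathcal S\cap L^qL^\infty$. So (6.2) bounds $[u]_*$ in $L^rL^q$, and the bound for $J_1$ follows.

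Let $W=\{\tilde N\}+\{V\}$. Then $\|W\|_{\mathcal W}\lesssim_A1$ and $\{N\}+\{V\}\le W+\{Q\}$.

For $J_2$, split space-time in two. Where $W\le\{Q\}$, we have $[N]_*\lesssim H^{1-\beta}\{Q\}^\beta$, and (6.2) applies. Elsewhere $[N]_*\lesssim H^{1-\gamma}W^\gamma$, and (6.3) applies with $f=W$, $g=\{u\}$.

For $J_3$, bound $\{Q\}[u]_*$ using $L^qL^r\cdot L^rL^q\subset L^2_{t,x}$. Bound $W[u]_*$ by (6.3) with $f=\{u\}$, $g=W$. ∎

**Lemma 9.** Let $\partial^m$ denote a derivative of order $m$ containing at most one $\partial_t$. If $1\le m_0,m_1,m_2\le k$ and $m_0+m_1+m_2\le2k+1$, then
$$\Big|\iint a\,\partial^{m_0}n\;\partial^{m_1}E\cdot\partial^{m_2}E\Big|\le C\delta X^2+C_{A,B}\eta .$$

*Proof.* Decompose the three factors into cubes $j_0,j_1,j_2$. Only terms with $|j_0+j_1+j_2|\le5$ contribute. By symmetry, assume $|j_1|\le|j_2|$.

**Case 1: $|j_0|\le100\langle j_1\rangle$.** Then $\langle j_0\rangle\lesssim\langle j_1\rangle\approx\langle j_2\rangle$. The integrand is at most
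$$C(\partial n)_{j_0}^*\,\langle j_1\rangle^{k-1}u_{j_1}^*\,\langle j_2\rangle^{k-1}u_{j_2}^* .$$
The sum is at most $C\iint\Sigma[u]_{k-1}^2$. Apply (6.1) and Lemma 8.

**Case 2: $\lambda:=|j_0|>100\langle j_1\rangle$.** Then $|j_2|\approx\lambda$ and $V_{j_0}=0$. Express $n,n_t$ through $N,\bar N$, and $E,E_t$ through $u,\bar u$. We obtain finitely many terms $\iint a\varphi_0\varphi_1\varphi_2$, with
$$(\partial_t+i\iota_0|D|)\varphi_0=\varphi_0',\qquad(\partial_t+i\iota_l\langle D\rangle)\varphi_l=\varphi_l'\quad(l=1,2),$$
where $\iota_0,\iota_1,\iota_2$ are signs. By (3.2),
$$|\varphi_0|\lesssim\lambda^{m_0}N^*_{j_0},\qquad|\varphi_0'|\lesssim\lambda^{m_0+1}(E\diamond E)_{j_0},$$
$$|\varphi_l|\lesssim\langle j_l\rangle^{m_l-1}u^*_{j_l},\qquad|\varphi_l'|\lesssim\langle j_l\rangle^{m_l-1}(n\diamond E)_{j_l}.$$

For $\xi$ near $j_1$ and $\xi'$ near $j_2$, put $\zeta=\xi+\xi'$ and $\Phi=\iota_0|\zeta|+\iota_1\langle\xi\rangle+\iota_2\langle\xi'\rangle$. Heron's identity gives
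$$\prod_{\pm,\pm}\big(\langle\xi\rangle\pm\langle\xi'\rangle\pm|\zeta|\big)=-4|\zeta|^2\Big(1+\big(\xi\wedge\zeta/|\zeta|\big)^2\Big).$$
One of the four factors is $\pm\Phi$. Two of the factors are $O(\lambda)$ and two are $O(\langle j_1\rangle)$. All four, and also $\xi\wedge\zeta/|\zeta|$, have bounded derivatives of every positive order. Solving for $1/\Phi$ shows that it is $O(\langle j_1\rangle)$ with all derivatives.

Let $\mathcal B$ be the bilinear multiplier with symbol $i/\Phi$. Then
$$\begin{aligned}\int a\varphi_0\varphi_1\varphi_2={}&\frac d{dt}\int a\varphi_0\mathcal B(\varphi_1,\varphi_2)-\int\big(a_t\varphi_0+i\iota_0[|D|,a]\varphi_0\big)\mathcal B(\varphi_1,\varphi_2)\\&-\int a\big(\varphi_0'\mathcal B(\varphi_1,\varphi_2)+\varphi_0\mathcal B(\varphi_1',\varphi_2)+\varphi_0\mathcal B(\varphi_1,\varphi_2')\big).\end{aligned}$$
In the commutator we may replace $|D|$ by $|D|-\lambda$, localized to an $O(1)$ neighbourhood of $j_0$. This operator has a uniformly rapidly decreasing kernel. Since $|\nabla a|\le\kappa$, we get $|[|D|,a]\varphi_0|\lesssim\kappa\lambda^{m_0}N_{j_0}^*$.

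The total frequency weight, including $\mathcal B$, is $\lambda^{m_0+m_2-1}\langle j_1\rangle^{m_1}\lesssim\lambda^{2k-1}\langle j_1\rangle$. We sum over $j_1$ in $\ell^1$ and over $j_0,j_2$ by Cauchy–Schwarz, using (2.2).

- The boundary terms are bounded by $\sup_t\int[N]_k\{u\}[u]_{k-1}\lesssim_{A,B}\eta$.
- The terms with $a_t$ or the commutator are bounded by $\|[N]_k\|_\infty\|\{u\}\|_K\|[u]_{k-1}\|_K\lesssim_{A,B}\eta$.
- The terms with $\varphi_0'$ are bounded by $\iint\{E\}[E]_{k+1/2}\{u\}[u]_*\lesssim J_1^2$.
- The terms with $\varphi_1'$ are bounded by $\iint[N]_*\{n\}\{E\}[u]_*\lesssim J_2J_3$.
- The terms with $\varphi_2'$ are bounded by $\iint[N]_*\{u\}\big([n]_*\{E\}+\{n\}[E]_*\big)\lesssim J_2^2+J_2J_3$. Here we used $[n]_*\lesssim[N]_*+\{V\}$ and $\{E\}\lesssim\min(\{u\},[u]_*)$.

Lemma 8 completes the proof. ∎

### 6.3. Top order

For $1\le|\alpha|\le k$ set
$$\phi=\nabla^\alpha E,\quad\nu=\nabla^\alpha n,\quad w=-\nabla^\alpha\nabla\Delta^{-1}n_t,\quad g=\nabla^\alpha|E|^2,\quad\tilde g=g-2E\cdot\phi .$$
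Then $\nu_t+\operatorname{div}w=0$, $w_t+\nabla(\nu+g)=0$ and $(\Box+1)\phi=-\nabla^\alpha(nE)$. Define
$$e_2=|\partial\phi|^2+|\phi|^2+\tfrac12(\nu^2+|w|^2),\qquad e_3=2\phi\cdot\nabla^\alpha(nE)-n|\phi|^2+\nu\tilde g .$$
The equations give
$$\partial_te_2+\operatorname{div}\big(w(\nu+g)-2\phi_t\cdot\nabla\phi\big)=-2\phi_t\cdot\nabla^\alpha(nE)-\nu_tg .$$
Adding $\partial_te_3$, we get
$$\begin{aligned}&\partial_t(e_2+e_3)+\operatorname{div}\big(w(\nu+g)-2\phi_t\cdot\nabla\phi\big)\\&\qquad=2\phi\cdot\big(\partial_t\nabla^\alpha(nE)-\nu_tE-n\phi_t\big)-n_t|\phi|^2+\nu\tilde g_t.\end{aligned}\tag{6.5}$$
By the Leibniz rule, every term on the right has the form treated in Lemma 9.

Multiply (6.5) by $a$ and integrate. Since $|\nabla a|\le\kappa$, the quadratic terms containing $\partial a$ contribute at least $\iint\kappa(|\phi|^2+(|\phi_t|-|\nabla\phi|)^2)$ to the left side.

The remaining terms are $\int ae_3$ at the endpoints, $\iint\kappa e_3$, and $\iint g\,w\cdot\nabla a$. Decompose them into cubes. The two largest frequencies are comparable, and there are at most $2k$ derivatives in total. So these terms are bounded by the integral of
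$$\{n\}[E]_k^2+\big([n]_k+[w]_0\big)\{E\}[E]_k$$
against $dx$ or $\kappa\,dx\,dt$. Here $\|\{n\}\|_\infty\lesssim\delta'$ and $\|[n]_k+[w]_0\|_\infty\lesssim_{A,B}1$. In $L^\infty L^2\cap K$, the function $\{E\}$ is $O(\eta)$ and $[E]_k$ is $O(X)$. The total is at most $C\delta X^2+C_{A,B}\eta$.

Now sum over $\alpha$, take the supremum over $\tau$, and add (3.4) and (6.4). The flux terms control $\|\nabla^\alpha E\|_K$ for $|\alpha|\le k$, and hence also $\|\nabla^\alpha E_t\|_K$ for $|\alpha|<k$. By (2.1),
$$X^2\le C_A+C\delta X^2+C_{A,B}\eta .$$
The constant $C$ depends only on $k$, and $C_A$ does not depend on $B$. Choose $\delta$ with $C\delta\le1/2$, then $B$ large with $B^2\ge2C_A+2$, and then $\eta$ with $C_{A,B}\eta\le1$. This gives $X\le B$ and proves Proposition 4. ∎

## 7. Proof of Theorem 1

**(i)** By Proposition 4 and continuity, (3.5) holds throughout the interval of existence when $\epsilon$ is small. Thus $(u,N)$ is bounded in $H^k$ and the solution is global. All estimates above now hold with $T=\infty$.

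By (5.2), $\{u\}\in L^pL^\infty$ for every $p>2$. The same holds for $\{V\}$, $\{\tilde N\}$ and $\{Q\}$, by (3.1), Lemma 2(b) and (4.2). This proves (i).

**(iii)** Fix $j$ and take $U,\mathcal R$ from Lemma 7. By Lemma 1 and (5.1), there is $U_+\in L^2$ with
$$\|u_j(t)-\mathcal R(t)e^{-it\langle D\rangle}U_+\|_2\to0.\tag{7.1}$$

We next compute $\psi$ along rays. Fix $\xi$ and put $v=\xi/\langle\xi\rangle$. Since $|v|<1$, Lemma 6 shows that
$$\psi^0(t,tv-y,\xi)-\tfrac1{4\pi}\log(t+\langle y\rangle)$$
is bounded in $(t,y)$. For fixed $y$, it tends as $t\to\infty$ to the smooth function
$$\Psi(\xi)=\frac1{4\pi}\int\log(1-v\cdot\theta)P(\xi,\theta)\frac{d\theta}{2\pi}.$$
Let $\Theta_h$ be $\Theta$ with $n_1$ replaced by $h$. Since $\int h=M$, dominated convergence gives $\psi(t,tv,\xi)-\Theta_h(t)\to M\Psi(\xi)$.

The function $h$ is the convolution of $n_1$ with a Schwartz function of integral $1$. The difference $\log(1+t/\langle y+y'\rangle)-\log(1+t/\langle y\rangle)$ is bounded by $\log(2\langle y'\rangle)$ and converges pointwise. So $\Theta_h-\Theta$ has a finite limit $c_0$, and
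$$\psi(t,t\xi/\langle\xi\rangle,\xi)-\Theta(t)\to M\Psi(\xi)+c_0.\tag{7.2}$$

We claim that for every $f\in L^2$,
$$\big\|e^{i\Theta(t)}\mathcal R(t)e^{-it\langle D\rangle}f-e^{-it\langle D\rangle}e^{-iM\Psi(D)-ic_0}\tilde\chi_j(D)f\big\|_2\to0.\tag{7.3}$$
The operators are uniformly bounded, so we may assume $\hat f\in C_c^\infty$. The difference is then $\int e^{i(x\cdot\xi-t\langle\xi\rangle)}m(t,x,\xi)\,d\xi$. The amplitude $m$ has fixed compact support in $\xi$, and all its $\xi$-derivatives are uniformly bounded by Lemma 6.

For a suitable $v_0<1$, this integral decays rapidly in $t+|x|$ on $|x|\ge v_0t$. For $x=tv$ with $|v|\le v_0$, stationary phase bounds it by
$$Ct^{-1}\big|m\big(t,tv,v/\sqrt{1-|v|^2}\big)\big|+Ct^{-2}.$$
By (7.2), the amplitude here tends to $0$ for each $v$. Dominated convergence in $v$ proves (7.3).

By (7.1) and (7.3), $e^{i\Theta(t)}e^{it\langle D\rangle}u_j(t)$ converges in $L^2$ for each $j$. The uniform $H^k$ bound gives convergence of $e^{i\Theta(t)}e^{it\langle D\rangle}u(t)$ in $H^{k'}$, $k'<k$, to some $u_+\in H^k$. By (6.4), $\|u_+\|_2\approx_A\epsilon$.

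**(ii)** By (4.1), $e^{it|D|}Z(t)\to Z_+$ in $L^2$. By (iii) and the dispersion of the free flow, $\|u_j(t)\|_\infty\to0$ for each $j$. With the $H^k$ bound this gives $\|u(t)\|_{L^\infty_x,d}\to0$. Lemma 2(a) and (2.3), applied at fixed time, yield
$$\|Q(t)\|_2\lesssim_A\|u(t)\|_{L^\infty_x,d}\|u(t)\|_{L^2_x,d}\to0 .$$
Thus $N-N^0-e^{-it|D|}Z_+\to0$ in $L^2$. Since $N$ and $N^0$ are bounded in $H^k$, we have $Z_+\in H^k$, and the convergence holds in $H^{k'}$. Take $n_+=\ell+\operatorname{Re}(e^{-it|D|}Z_+)$. ∎

## 8. Proof of Theorem 2

Let $0<v<1$, $\Gamma=(1-v^2)^{-1/2}$ and $m(\xi)=(\xi_1^2+\Gamma^{-2}\xi_2^2)/|\xi|^2$. For real $f\in H^1$ put
$$J(f)=\int f^2\,m(D)(f^2),\qquad S=\sup_{\|f\|_{H^1}=1}J(f).$$
Since $\xi_1^2/|\xi|^2\le m\le1$, we have $S\approx1$ uniformly in $\Gamma$.

A maximizing sequence $f_l$ stays away from $0$ in $L^4$. Summing the Sobolev inequality over unit squares $I$ gives $\|f\|_4^4\lesssim\sup_I\|f\|_{L^4(I)}^2\|f\|_{H^1}^2$. So by Rellich's theorem, after translating and passing to a subsequence, $f_l\rightharpoonup f\ne0$ in $H^1$.

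Then $f(f_l-f)\to0$ strongly in $L^2$, and $(f_l-f)^2\rightharpoonup0$ weakly in $L^2$. With $\mu=\|f\|_{H^1}^2\in(0,1]$, it follows that
$$S=J(f)+\lim J(f_l-f)\le S\big(\mu^2+(1-\mu)^2\big).$$
Hence $\mu=1$ and $f$ is a maximizer. The function $\varphi=S^{-1/2}f$ solves
$$-\Delta\varphi+\varphi=\varphi\,m(D)(\varphi^2).$$
The operators $m(D)$ are uniformly bounded on $L^4$ and on every $H^l$. Elliptic regularity therefore bounds $\varphi$ in every $H^l$, uniformly in $\Gamma$.

With $y=(\Gamma(x_1-vt),x_2)$, define
$$E=\Gamma^{-1}(\varphi(y),0),\qquad n=-\big(m(D)(\varphi^2)\big)(y).$$
On functions of $y$ we have $\Box=-\Delta_y$. Also $\Delta_x|E|^2=(\partial_{y_1}^2+\Gamma^{-2}\partial_{y_2}^2)\varphi^2$. So $(n,E)$ solves (1.1).

Finally, $\partial_t=-v\partial_{x_1}$ on these functions, and $\|F(\Gamma x_1,x_2)\|_{H^l}\le\Gamma^{l-1/2}\|F\|_{H^l}$ for $l\ge0$. Hence
$$\|u\|_{H^\sigma}+\|n\|_{H^\sigma}+\||D|^{-1}n_t\|_{H^\sigma}\lesssim\Gamma^{\sigma-1/2}\to0\qquad(v\to1).$$
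These solutions do not scatter, since $\|E(t)\|_4$ is a positive constant. ∎
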